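# Matrix Field Theory with Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The exactly solvable quartic matrix field theories are Euclidean integrals without a time variable. This paper adds a commutative time and shows that the resulting Hamiltonian theory remains solvable for arbitrary external matrices. A special case is the self-dual $\Phi^4$ model on the Moyal plane times time, with a matrix cut-off.

The complex and the Hermitian model are proved to be quantum completely integrable. For a complex $N\times M$ field, the vacuum is reduced at every coupling to one linear ordinary differential equation of order $N+M$. This equation gives the energy and the equal-time 2-point function. The perturbation series of every energy level is fixed by residue conditions on an equation of the same form.

In the planar limit we derive a closed equation for arbitrary compactly supported spectral measures and solve it by one contour integral per order. It extends the Brézin–Itzykson–Parisi–Zuber vacuum energy of quartic matrix quantum mechanics to external fields that break the unitary symmetry.

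## 1 Introduction

### 1.1 Quantum Field Theory on Noncommutative Geometry

The goal of matrix field theory, as set out in Hock's thesis [Hoc20], is an interacting quantum field theory that can be solved exactly. On the Moyal space, at the self-dual point, the $\Phi^4$ action becomes $V\,\mathrm{Tr}(E\Phi^2+\frac\lambda4\Phi^4)$. Its planar 2-point function is known for every external matrix $E$ ([GHW19], [Hoc20, Ch. 4]). Later work has produced a Schrödinger-type equation for the partition function [GS23], a stochastic construction in two dimensions [SWW25], and a conjectural solution in all genera [HLW26].

These results concern a Euclidean integral. To turn it into a quantum theory one needs reflection positivity, and the conclusion of [Hoc20] reports evidence that this fails for the 4-point function.

A commutative time direction, as on the degenerate Moyal space [GV08], provides a Hilbert space and a Hamiltonian from the start. However, it destroys the known method of solution. The Ward–Takahashi identity acquires the time derivative of a current, and the Schwinger–Dyson equations no longer close. We show that the model is nevertheless solvable, because it has a complete set of conserved charges.

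### 1.2 Matrix Quantum Mechanics and Integrable Systems

If $E$ is a multiple of the identity, the model with time is ordinary matrix quantum mechanics. Its singlet sector consists of free fermions [BIPZ78], and its planar adjoint sector was treated in [MO80]. Both results rest on unitary invariance. To our knowledge, neither the vacuum nor the planar limit has been solved for a general external matrix.

Several of our tools are known.

- The classical equations of motion belong to the integrable quartic systems of Fordy, Wojciechowski and Marshall [FWM86]. A related Lax matrix governs the noncommutative Painlevé II equation [BC12].
- Once the Lax matrix is in Gaudin form, commutativity of the quantum charges follows from Talalaev's theorem [Tal06, CM09].
- The passage from the quantum Lax matrix to a scalar equation is due to Chervov and Talalaev [CT06]; see also [CF08].
- For $N=M=1$ our transform is the known relation between the $O(2)$ oscillator and the double well [And82, BG93].
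- Our uniqueness argument is modelled on the orthogonality relations of [CGL19]. The residue conditions are of the Bohr–Sommerfeld type familiar from [NS09].

The main new step is to produce explicit solutions of the scalar equation from the vacuum wave function, and to take their planar limit.

### 1.3 Outline of the Paper

Sec. 2 defines the model. Sec. 3 proves integrability for the complex field (Theorem 3.1) and the Hermitian field (Theorem 3.2). Sec. 4 solves the complex model for finite matrices: the vacuum non-perturbatively (Theorem 4.1), and all levels to all orders (Theorem 4.2). Sec. 5 derives and solves the closed planar equation (Theorem 5.1), which applies to both fields.

The cut-off is kept throughout. Sec. 6 lists what is not proved.

## 2 Matrix Field Theory with Time

Let $\Phi(t)$ be a complex $N\times M$ matrix, and let $E=\mathrm{diag}(E_a)$ and $\tilde E=\mathrm{diag}(\tilde E_b)$. The indices $a,a'$ always label rows and $b,b'$ label columns. The Euclidean action is

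$$S[\Phi]=V\int dt\;\mathrm{Tr}\big(\dot\Phi\dot\Phi^*+E\Phi\Phi^*+\tilde E\Phi^*\Phi+\lambda(\Phi\Phi^*)^2\big).$$

If $E=\tilde E$ is the truncated Moyal spectrum of [Hoc20, Sec. 2.5], this is the complex self-dual model [LSZ04] with a time direction. The Hermitian model has the action $V\int dt\,\mathrm{Tr}(\frac12\dot\Phi^2+E\Phi^2+\frac\lambda2\Phi^4)$, so our $\lambda$ is half of that in [Hoc20].

Put $Q=\sqrt V\,\Phi$, $g=\lambda/V>0$, $\partial_{ab}=\partial/\partial Q_{ab}$ and $\bar\partial_{ab}=\partial/\partial\bar Q_{ab}$. The Hamiltonian on $L^2(\mathbb C^{N\times M})$ is

$$H=-\sum_{a,b}\partial_{ab}\bar\partial_{ab}+\mathrm{Tr}\big(EQQ^*+\tilde EQ^*Q+g(QQ^*)^2\big).\tag{2.1}$$

Unless stated otherwise, the $E_a$ are positive and pairwise distinct, and so are the $\tilde E_b$. This holds on the Moyal plane. We write

$$\omega_{ab}=\sqrt{E_a+\tilde E_b},\qquad P(x)=\prod_a(x-E_a),\qquad P_a(x)=\frac{P(x)}{x-E_a},$$

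and define $\tilde P,\tilde P_b$ in the same way from $\tilde E$. The model is symmetric under exchanging rows and columns together with $E\leftrightarrow\tilde E$.

We use the following standard facts. The spectrum of $H$ is discrete, and its eigenfunctions are Schwartz functions. The lowest eigenvalue $\mathcal E$ is simple, with a positive eigenfunction $\Psi$, the *vacuum*. Both depend real-analytically on $g>0$ and on the external matrices, $\Psi$ as an element of $L^2$ [RS78, Ch. XII–XIII]. The potential is convex and even, so $\Psi$ is even and log-concave [BL76]. In particular, $\Psi$ is non-increasing along every ray from the origin.

The equal-time 2-point function is $G_{ab}=\langle\Psi,|Q_{ab}|^2\Psi\rangle$, where $\|\Psi\|=1$.

At $g=0$, each entry $Q_{ab}$ is a two-dimensional oscillator. Its number operators $n_{ab},\bar n_{ab}$ are defined by

$$-\partial_{ab}\bar\partial_{ab}+\omega_{ab}^2|Q_{ab}|^2=\omega_{ab}(n_{ab}+\bar n_{ab}+1),\qquad \bar Q_{ab}\bar\partial_{ab}-Q_{ab}\partial_{ab}=n_{ab}-\bar n_{ab}.\tag{2.2}$$

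For $\bar n\ge n$ the eigenfunction is $Q^{\bar n-n}L_n^{(\bar n-n)}(2\omega|Q|^2)\,e^{-\omega|Q|^2}$, with $L$ a Laguerre polynomial. Exchanging $n$ and $\bar n$ conjugates it.

## 3 Conserved Charges

### 3.1 The Lax Operator

**Definition 3.1.** Let $\zeta$ be a complex variable and set

$$u=\tfrac12\zeta^2-g\partial_\zeta,\qquad v=\tfrac12\zeta^2+g\partial_\zeta,\qquad X_{ab}=\zeta Q_{ab}-\bar\partial_{ab},\qquad Y_{ba}=\zeta\bar Q_{ab}+\partial_{ab}.$$

Define the square matrix of size $m=N+M$

$$\mathcal M=\begin{pmatrix}u-E-gQQ^*&\sqrt g\,X\\-\sqrt g\,Y&v-\tilde E-gQ^*Q\end{pmatrix}$$

and its column determinant $\mathbb D=\sum_{\pi}\operatorname{sgn}\pi\;\mathcal M_{\pi(1)1}\cdots\mathcal M_{\pi(m)m}$.

Thus $\mathbb D$ is a polynomial in $\zeta$ and $\partial_\zeta$ whose coefficients are differential operators in $Q$. We call these coefficients the *charges*. Note that $u+v=\zeta^2$.

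We need one external result.

**Theorem** (Talalaev [Tal06]; Chervov–Molev [CM09, Thm. 3.1]). *Let $L(\zeta)$ be a square matrix of polynomials over an associative algebra. Suppose that*

$$[L_{ij}(\zeta),L_{kl}(\zeta')]=-g\,(\delta_{kj}\Delta_{il}-\delta_{il}\Delta_{kj}),\qquad\Delta=\frac{L(\zeta)-L(\zeta')}{\zeta-\zeta'}.\tag{3.1}$$

*Then all coefficients of the column determinant of $g\partial_\zeta-L(\zeta)$ commute.*

To obtain this form from [CM09], map their generator $e_{ij}[-r-1]$ to the coefficient of $\zeta^r$ in $-L_{ij}/g$.

**Lemma 3.1.** *For arbitrary diagonal $E,\tilde E$:*

1. *The charges commute.*
2. *The factors in $\mathbb D$ may be written in any fixed order of the columns. Conjugating $\mathcal M$ by a constant matrix does not change $\mathbb D$.*
3. *The formal transpose of $\mathbb D$ in all variables $Q,\zeta$ is obtained from $\mathbb D$ by substituting $\zeta\to-\zeta$.*

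*Proof.* We have $\mathcal M=\mathrm{diag}(-1_N,1_M)\,(g\partial_\zeta-L)$ with

$$L=\begin{pmatrix}\frac12\zeta^2-E-gQQ^*&\sqrt g\,X\\\sqrt g\,Y&-\frac12\zeta^2+\tilde E+gQ^*Q\end{pmatrix}.$$

The only non-zero commutators between its entries come from

$$[X_{ab}(\zeta),Y_{b'a'}(\zeta')]=-(\zeta+\zeta')\delta_{aa'}\delta_{bb'},$$

$$[(QQ^*)_{aa'},X_{a''b}]=\delta_{a'a''}Q_{ab},\qquad[(QQ^*)_{aa'},Y_{ba''}]=-\delta_{aa''}\bar Q_{a'b},$$

$$[(Q^*Q)_{bb'},X_{ab''}]=\delta_{bb''}Q_{ab'},\qquad[(Q^*Q)_{bb'},Y_{b''a}]=-\delta_{b'b''}\bar Q_{ab}.$$

The blocks of $\Delta$ are $\pm\frac12(\zeta+\zeta')$ on the diagonal, and $\sqrt g\,Q$ and $\sqrt g\,Q^*$ off the diagonal. So (3.1) holds, which proves 1.

Combine (3.1) at $\zeta'=\zeta$ with $[g\partial_\zeta,L]=gL'$. This gives the Manin relation $[\mathcal M_{ij},\mathcal M_{kl}]=[\mathcal M_{kj},\mathcal M_{il}]$. For Grassmann variables $\xi_i$, it says that the elements $\eta_j=\sum_i\xi_i\mathcal M_{ij}$ anticommute. Since $\eta_1\cdots\eta_m=\mathbb D\,\xi_1\cdots\xi_m$, statement 2 follows.

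Transposition and the substitution $\zeta\to-\zeta$ both exchange $u$ and $v$. On $X$ and $Y$ they differ by a sign, and every term of $\mathbb D$ contains equally many factors $X$ and $Y$. Transposition also reverses the order of the columns, which is harmless by 2. This proves 3. ∎

By 3, the transpose of a charge is a linear combination of charges.

### 3.2 Integrability of the Complex Model

**Theorem 3.1.** *The operator $\mathbb D$ has the form*

$$\mathbb D=P(u)\tilde P(v)+g\sum_{a,b}P_a(u)\,(I_{ab}+\zeta J_{ab})\,\tilde P_b(v).\tag{3.2}$$

*The $2NM$ operators $I_{ab},J_{ab}$ commute, are polynomial in $g$, and satisfy $\sum_{a,b}I_{ab}=H$. At $g=0$ their transposes are*

$$I^t_{ab}=\omega_{ab}(n_{ab}+\bar n_{ab}+1),\qquad J^t_{ab}=n_{ab}-\bar n_{ab}+1.\tag{3.3}$$

*In particular, they are algebraically independent over $\mathbb C[g]$. For arbitrary diagonal $E,\tilde E$, the Hamiltonian is still a linear combination of charges and the identity.*

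*Proof. Step 1: the form of $\mathbb D$.* Write operators in $\zeta$ as polynomials in $\zeta$ and $v$, and filter them by their degree in $\zeta$. Since $u=\zeta^2-v$, the monomial $u^k\zeta^\epsilon v^l$ with $\epsilon\in\{0,1\}$ has leading term $\zeta^{2k+\epsilon}v^l$. These monomials therefore form a basis.

The operator $\mathbb D$ has degree at most $2N$, with leading term

$$\det\begin{pmatrix}\zeta^2&\sqrt g\,\zeta Q\\-\sqrt g\,\zeta Q^*&v-\tilde E-gQ^*Q\end{pmatrix}=\zeta^{2N}\tilde P(v).$$

This is also the leading term of $P(u)\tilde P(v)$. Hence $\mathbb D-P(u)\tilde P(v)$ contains only monomials with $k<N$. The same argument with $u$ in place of $v$ gives $l<M$. For distinct eigenvalues this is (3.2).

*Step 2: the value at $g=0$.* Every term of $\mathbb D$ other than $P(u)\tilde P(v)$ carries a factor $g$. Reordering $u,v,\zeta$ produces only further factors $g$. At first order, the diagonal entries and the transposition of $a$ with $b$ give

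$$I_{ab}+\zeta J_{ab}=Y_{ba}X_{ab}-|Q_{ab}|^2(u-E_a+v-\tilde E_b)=-\partial_{ab}\bar\partial_{ab}+\omega_{ab}^2|Q_{ab}|^2+\zeta\,(Q_{ab}\partial_{ab}-\bar Q_{ab}\bar\partial_{ab}+1).$$

Transposing gives (3.3).

*Step 3: the Hamiltonian.* For arbitrary diagonal $E,\tilde E$, let $C$ be the coefficient of $u^{N-1}v^{M-1}$ in $g^{-1}(\mathbb D-P(u)\tilde P(v))$. We show that $C=H$.

Give weight 1 to $Q,\bar Q,\zeta$ and weight 2 to $\partial,\bar\partial,u,v,E,\tilde E$. All entries of $\mathcal M$ have weight 2, and every commutator lowers the weight by 3. So $C$ has parts of weight 4 and 1. The second is linear in $Q,\bar Q$, and it vanishes because $\mathbb D$ is invariant under $Q\to-Q$.

We may therefore compute $C$ as if all variables commuted. Then $gC/(uv)$ is the term of order $-4$ in the expansion, for large $u,v,\zeta$, of

$$\begin{aligned}\log\frac{\det\mathcal M}{P(u)\tilde P(v)}={}&\mathrm{Tr}\log\big(1-g(u-E)^{-1}QQ^*\big)+\mathrm{Tr}\log\big(1-g(v-\tilde E)^{-1}Q^*Q\big)\\&+\mathrm{Tr}\log\big(1+g(u-E-gQQ^*)^{-1}X(v-\tilde E-gQ^*Q)^{-1}Y\big).\end{aligned}$$

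The term of order $-2$ cancels. The term of order $-4$ is

$$\begin{aligned}&-\frac g{uv}\sum\partial_{ab}\bar\partial_{ab}+g\,\mathrm{Tr}(EQQ^*)\Big[\frac{\zeta^2}{u^2v}-\frac1{u^2}\Big]+g\,\mathrm{Tr}(\tilde EQ^*Q)\Big[\frac{\zeta^2}{uv^2}-\frac1{v^2}\Big]\\&+g^2\,\mathrm{Tr}(QQ^*)^2\Big[\frac{\zeta^2}{u^2v}+\frac{\zeta^2}{uv^2}-\frac{\zeta^4}{2u^2v^2}-\frac1{2u^2}-\frac1{2v^2}\Big].\end{aligned}$$

Because $\zeta^2=u+v$, each bracket equals $1/(uv)$. Hence $C=H$. ∎

### 3.3 Integrability of the Hermitian Model

**Theorem 3.2.** *Let $\Phi$ be a Hermitian $N\times N$ matrix, $E$ real and diagonal, and $\gamma>0$. Then*

$$H_{\mathbb R}=\mathrm{Tr}\big(-\tfrac12\partial_\Phi^2+E\Phi^2+\gamma\Phi^4\big)$$

*lies in a commutative algebra of differential operators with polynomial coefficients. If the $E_a$ are positive and distinct, this algebra contains $N^2$ operators with functionally independent classical limits.*

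*Proof.* Consider the complex model with $M=N$, $\tilde E=0$, coupling $g=\gamma^{1/4}$ and row matrix $E'=-E/g^2$. The map $Q\mapsto QU$, with $U$ unitary, conjugates $\mathcal M$ by a constant matrix. By Lemma 3.1, the charges therefore preserve the invariant polynomials. These are the polynomials in the algebraically independent entries of $A=gQQ^*$. So the charges induce commuting differential operators in $A$ with polynomial coefficients.

Put $Z_{a'a}=g\,\partial/\partial A_{aa'}$. The chain rule gives

$$g\sum\partial_{ab}\bar\partial_{ab}=\mathrm{Tr}(AZ^2)+gN\,\mathrm{Tr}Z=\tfrac12\mathrm{Tr}(AZ^2+Z^2A).$$

With $B=\frac12(Z^2-E')$ and $\Pi=A-B$, we obtain $-gH=\mathrm{Tr}(B^2-\Pi^2)$.

The matrix $B$ is a gradient in $Z$, so the entries of $\Pi$ commute. Thus $Z,\Pi$ are canonical generators of the same algebra as $Z,A$. Represent them by $Z=\sqrt2\,g\,\Phi$ and $\Pi=-\partial_\Phi/\sqrt2$. Then $-gH=H_{\mathbb R}+\text{const}$, which proves the first claim.

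The classical limit is $g\to0$ at fixed $Z,\Pi,E'$. On invariant functions, the symbols of $X$ and $Y$ are $(\zeta-Z)Q$ and $Q^*(\zeta+Z)$. So $\mathbb D$ tends to

$$\det\begin{pmatrix}u-E'-A&\zeta-Z\\-A(\zeta+Z)&v-A\end{pmatrix}=\det\begin{pmatrix}B-\Pi-v&\zeta-Z\\-v(\zeta+Z)&v-B-\Pi\end{pmatrix}.$$

Here we subtracted the second block column, multiplied by $\zeta+Z$, from the first.

Put $v=z^2$ and $s=z\zeta$. Rescale the off-diagonal blocks by $z^{\pm1}$, change the sign of the second block row, and conjugate by $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Up to sign, the determinant becomes

$$\det\begin{pmatrix}z^2-s-B&zZ-\Pi\\-zZ-\Pi&z^2+s-B\end{pmatrix}.$$

This is the classical determinant of Definition 3.1 with both external matrices equal to $-E'/2$ and with spectral variable $\sqrt2\,z$. It is restricted to the slice where $\sqrt g\,Q=\sqrt g\,Q^*=Z/\sqrt2$ and both momentum matrices equal $\Pi$.

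By Step 2 above, its coefficients have Taylor expansions that begin with non-zero multiples of

$$\tfrac14|E'_a+E'_{a'}|\,Z_{aa'}Z_{a'a}-\Pi_{aa'}\Pi_{a'a}\quad(a\le a'),\qquad Z_{aa'}\Pi_{a'a}-Z_{a'a}\Pi_{aa'}\quad(a<a').$$

These $N^2$ quadratic forms are functionally independent. ∎

**Remark 3.1.** The Euclidean quartic model of [Hoc20] is the position marginal of the classical Gibbs measure of $H_{\mathbb R}$. It is therefore the thermal state of a completely integrable system.

## 4 Solution for Finite Matrices

### 4.1 The Linear Equation

**Definition 4.1.** A *spectral operator* is an ordinary differential operator of the form

$$\mathcal D=P(u)\tilde P(v)+g\sum_{a,b}P_a(u)\,(c_{ab}+\zeta d_{ab})\,\tilde P_b(v),\qquad c_{ab},d_{ab}\in\mathbb C.$$

For a joint eigenfunction of the charges, we take $c_{ab},d_{ab}$ to be the eigenvalues of $I^t_{ab},J^t_{ab}$. Its energy is then $\sum c_{ab}$.

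A spectral operator has order $N+M$ and constant leading coefficient. Put

$$\theta(x,\zeta)=\tfrac16\zeta^3-x\zeta.$$

Conjugation by $e^{\theta(x,\zeta)/g}$ turns $u$ into $x-g\partial_\zeta$ and $v$ into $\zeta^2-x+g\partial_\zeta$.

**Proposition 4.1.** *Let $\Psi'$ be a joint eigenfunction with spectral operator $\mathcal D$. Then $\mathcal D\int S\,\Psi'\,dQ=0$ for each of the following distributions $S$.*

1. *Let $q$ be row $a$ of $Q$, and $Q'$ the remaining rows. For a polynomial $p$, a multi-index $\beta$ and $\mathrm{Re}\,\zeta>0$,*
$$S=e^{\theta(E_a,\zeta)/g}\,e^{-\zeta|q|^2}\,p(\bar q)\;\bar\partial^\beta\delta(Q').$$
2. *Let $q$ be column $b$ of $Q$, and $Q'$ the remaining columns. For $\mathrm{Re}\,\zeta<0$,*
$$S=e^{\theta(\tilde E_b,-\zeta)/g}\,e^{\zeta|q|^2}\,\delta(Q').$$

*Proof.* In case 1, every entry of column $a$ of $\mathcal M$ annihilates $S$:

- The diagonal entry is $u-E_a-g|q|^2$, and $uS=(E_a+g|q|^2)S$.
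- For $a'\ne a$, the entry is $-g\sum_bQ_{a'b}\bar q_b$, and $Q_{a'b}$ annihilates $\bar\partial^\beta\delta(Q')$.
- The remaining entries are multiples of $\zeta\bar q_b+\partial/\partial q_b$, which annihilates $e^{-\zeta|q|^2}p(\bar q)$.

By Lemma 3.1 we may write this column last, so $\mathbb DS=0$. Pairing with $\Psi'$ replaces the charges by their eigenvalues.

In case 2, column $b$ annihilates $S$ in the same way. Its entries are $v-\tilde E_b-g|q|^2$, multiples of $\zeta q_a-\partial/\partial\bar q_a$, and $-g\sum_a\bar Q_{ab'}q_a$ for $b'\ne b$. ∎

### 4.2 Solution of the Vacuum

The vacuum is a joint eigenfunction, because $\mathcal E$ is simple. Let $\Psi_a(q)$ be the value of $\Psi$ at the matrix whose row $a$ is $q$ and whose other rows vanish. Define $\tilde\Psi_b(q)$ likewise for column $b$. For $\mathrm{Re}\,\zeta>0$ set

$$f_a(\zeta)=\int_{\mathbb C^M}\frac{dq}{\pi^M}\,e^{-\zeta|q|^2}\,\frac{\Psi_a(q)}{\Psi(0)},\qquad\tilde f_b(\zeta)=\int_{\mathbb C^N}\frac{dq}{\pi^N}\,e^{-\zeta|q|^2}\,\frac{\tilde\Psi_b(q)}{\Psi(0)},\tag{4.1}$$

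and

$$\psi_a(\zeta)=e^{\theta(E_a,\zeta)/g}f_a(\zeta),\qquad\chi_b(\zeta)=e^{\theta(\tilde E_b,-\zeta)/g}\tilde f_b(-\zeta).\tag{4.2}$$

**Definition 4.2.** A function is *$k$-admissible* if it equals $\int_0^\infty e^{-\zeta r}r^{k-1}\varphi(r)\,dr$, where $\varphi\ge0$ is bounded, non-increasing and not almost everywhere zero. A spectral operator is *of vacuum type* if, for all $a,b$, it has solutions of the form (4.2) with $f_a$ being $M$-admissible and $\tilde f_b$ being $N$-admissible.

**Theorem 4.1.** *Let $\mathcal D$ be the spectral operator of the vacuum.*

1. *For every $g>0$, the functions (4.1)–(4.2) solve $\mathcal D\psi_a=\mathcal D\chi_b=0$, and $\mathcal D$ is of vacuum type.*
2. *For every $g>0$, define $\phi_a$ by $f_a(\zeta)=\zeta^{-M}\big(1-\phi_a/\zeta+O(\zeta^{-2})\big)$ as $\zeta\to+\infty$. Then*
$$\mathcal E=\sum_{a,b}c_{ab}=\sum_a\phi_a,\qquad G_{ab}=\frac{\partial\phi_a}{\partial\tilde E_b}.\tag{4.3}$$
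3. *There is $g_0=g_0(E,\tilde E)>0$ such that, for $g<g_0$, $\mathcal D$ is the only spectral operator of vacuum type. Its coefficients are real-analytic on $0<g<\infty$, so this determines $\mathcal D$ at every coupling.*

*Proof. Part 1.* Apply Proposition 4.1. In polar coordinates with $r=|q|^2$, the function $\varphi$ is a multiple of the spherical average of $\Psi_a$ or $\tilde\Psi_b$. It is non-increasing by Sec. 2.

*Part 2.* Taylor expansion at $q=0$ gives $\phi_a=T_a\Psi(0)/\Psi(0)$, where $T_a=-\sum_b\partial_{ab}\bar\partial_{ab}$. Evaluating $H\Psi=\mathcal E\Psi$ at $Q=0$ gives $\mathcal E=\sum_a\phi_a$.

For the 2-point function, put $R=QQ^*$ and $K_{aa'}=\sum_b(Q_{ab}\partial_{a'b}-\bar Q_{a'b}\bar\partial_{ab})$. Define

$$h_a=T_a+(ER+Q\tilde EQ^*+gR^2)_{aa},\qquad F_a=h_a-g\sum_{a'\ne a}\frac{K_{aa'}K_{a'a}}{E_a-E_{a'}}.$$

For $a'\ne a$ one has $[T_{a'}-T_a,R_{aa'}]=-K_{aa'}$ and $[H,K_{aa'}]=(E_a-E_{a'})R_{aa'}$. The quadratic parts of $H$ and $h_a$ commute. Therefore

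$$[H,h_a]=g\sum_{a'\ne a}[T_{a'}-T_a,R_{aa'}R_{a'a}]=g\sum_{a'\ne a}(R_{aa'}K_{a'a}-K_{aa'}R_{a'a}),$$

$$[H,K_{aa'}K_{a'a}]=(E_a-E_{a'})(R_{aa'}K_{a'a}-K_{aa'}R_{a'a}).$$

So $F_a$ commutes with $H$, and $\Psi$ is an eigenfunction of $F_a$. The vector fields $K_{aa'}$ vanish at $Q=0$, so evaluation at the origin shows that the eigenvalue is $\phi_a$.

The operator $F_a$ is symmetric, since $K_{aa'}^*=K_{a'a}$. It is affine in $\tilde E_b$, with $\partial F_a/\partial\tilde E_b=|Q_{ab}|^2$. The Hellmann–Feynman formula now gives (4.3).

*Part 3.* Let $\hat{\mathcal D}$ be of vacuum type, with solutions $\hat\psi_a,\hat\chi_b$. Write

$$\hat{\mathcal D}-\mathcal D=g\sum_{a,b}P_a(u)(\alpha_{ab}+\zeta\beta_{ab})\tilde P_b(v).$$

Take the vacuum expectation value of Lemma 3.1(3). Since $\Psi$ is real, this shows that the formal transpose of $\mathcal D$ annihilates $\chi_b(-\zeta)$ and $\psi_a(-\zeta)$.

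Fix $a,b$ and put $\omega=\omega_{ab}$. Integrate $\chi_b(-\zeta)\,(\hat{\mathcal D}-\mathcal D)\hat\psi_a(\zeta)$ along the line $\zeta=\omega+i\sqrt g\,\tau$. The exponential factors give Gaussian decay, so integration by parts shows that the integral vanishes. Explicitly,

$$0=\int_{\mathbb R}d\tau\;e^{-\omega\tau^2-i\sqrt g\,\tau^3/3}\,\tilde f_b(\zeta)\sum_{a',b'}P_{a'}(E_a-g\partial_\zeta)\,(\alpha_{a'b'}+\zeta\beta_{a'b'})\,\tilde P_{b'}(\zeta^2-E_a+g\partial_\zeta)\,\hat f_a(\zeta).$$

Normalise so that $\hat f_a(\omega)=\tilde f_b(\omega)=1$. Because $\varphi$ is non-increasing, the moments of the probability measure proportional to $e^{-\omega r}r^{M-1}\varphi(r)\,dr$ are at most those for $\varphi=1$. On the whole line this gives

$$|\partial_\zeta^k\hat f_a|\le M(M+1)\cdots(M+k-1)\,\omega^{-k}.$$

The same bound with $N$ in place of $M$ holds for $\tilde f_b$. These bounds are independent of $g$ and of $\hat{\mathcal D}$. Hence

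$$P_a(E_a)\,\tilde P_b(\tilde E_b)\,(\alpha_{ab}+\omega_{ab}\beta_{ab})=O(\sqrt g)\,\max_{a',b'}\big(|\alpha_{a'b'}|+|\beta_{a'b'}|\big).$$

Pairing $\psi_a(-\zeta)$ with $\hat\chi_b(\zeta)$ on the line $\mathrm{Re}\,\zeta=-\omega$ gives the same estimate for $\alpha_{ab}-\omega_{ab}\beta_{ab}$. The constants depend only on $E,\tilde E$. For small $g$ it follows that $\alpha=\beta=0$.

Finally, for a fixed Gaussian $\Psi_0$ we have $c_{ab}=\int\Psi\,I_{ab}\Psi_0\big/\int\Psi\Psi_0$, and similarly for $d_{ab}$. This is analytic in $g>0$. ∎

**Remark 4.1.** The $N$ solutions $\psi_a$ decay along both rays $\arg\zeta=\pm\pi/3$, and the $M$ solutions $\chi_b$ decay along both opposite rays. These are the quantisation conditions for the $2NM$ unknowns $c_{ab},d_{ab}$. The proof of Part 1 gives the same decaying solutions for every joint eigenfunction that does not vanish at $Q=0$.

### 4.3 Solution for All Energy Levels

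In this subsection $g$ is a formal variable. Let $\mathcal F$ be the space of polynomials times $\exp(-\sum\omega_{ab}|Q_{ab}|^2)$.

**Lemma 4.1.** *Every free eigenfunction, with quantum numbers $(n,\bar n)$, extends to a joint eigenfunction $\Psi_{n\bar n}\in\mathcal F[[g]]$. At each order in $g$, its eigenvalues $c_{ab},d_{ab}$ are polynomials in $(n,\bar n)$.*

*Proof.* By (3.3), there is a linear combination $C$ of the charges that equals $\sum(\nu_{ab}n_{ab}+\bar\nu_{ab}\bar n_{ab})+\text{const}$ at $g=0$, with $\nu,\bar\nu$ rationally independent. The commutator with this operator is diagonalisable on differential operators with polynomial coefficients. Its kernel is $\mathbb C[n,\bar n]$.

Successive conjugations by elements $e^{g^kW_k}$ therefore bring $C$ into $\mathbb C[n,\bar n][[g]]$. Every charge commutes with $C$. By induction on the order, the same conjugation brings it into $\mathbb C[n,\bar n][[g]]$. ∎

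Let $\mathcal D$ be any spectral operator with $c_{ab},d_{ab}\in\mathbb C[[g]]$. Then

$$\frac{e^{-\theta(E_a,\zeta)/g}\,\mathcal D\,e^{\theta(E_a,\zeta)/g}}{g\,P_a(E_a)}=-\partial_\zeta\circ\tilde P(\zeta^2-E_a)+\sum_b(c_{ab}+\zeta d_{ab})\,\tilde P_b(\zeta^2-E_a)+O(g).$$

So there is a unique $w_a\in\mathbb C(\zeta)[[g]]$ such that $\mathcal D$ annihilates $\exp\big(\theta(E_a,\zeta)/g+\int w_a\,d\zeta\big)$. It has the form

$$w_a=\sum_b\frac{c_{ab}+\zeta(d_{ab}-2)}{\zeta^2-\omega_{ab}^2}+O(g).\tag{4.4}$$

The corrections are polynomial in $c,d$, and their only poles are at $\zeta=\pm\omega_{ab}$.

**Theorem 4.2.** *The spectral operator of $\Psi_{n\bar n}$ is the unique one that satisfies, for all $a,b$ and to all orders in $g$,*

$$\operatorname*{Res}_{\zeta=\omega_{ab}}w_a=n_{ab},\qquad\operatorname*{Res}_{\zeta=-\omega_{ab}}w_a=-\bar n_{ab}-1.\tag{4.5}$$

*The Rayleigh–Schrödinger series of this level is $\sum_{a,b}c_{ab}$.*

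*Proof.* By (4.4), the two residues are $\frac12(d_{ab}-2\pm c_{ab}/\omega_{ab})+O(g)$. So (4.5) has exactly one solution, determined order by order.

Fix $a$. Suppose first that $\bar n_{ab}\ge n_{ab}$ for all $b$, and $n_{a'b}\ge\bar n_{a'b}$ for all $a'\ne a$ and all $b$. Use Proposition 4.1(1) with

$$p(\bar q)=\prod_b\bar q_b^{\,\bar n_{ab}-n_{ab}},\qquad\beta_{a'b}=n_{a'b}-\bar n_{a'b}.$$

Apart from the exponential factor, the integral $\int S\,\Psi_{n\bar n}$ is a series of rational functions of $\zeta$. Laguerre polynomials do not vanish at zero, and

$$\int_0^\infty e^{-(\zeta+\omega)r}\,r^kL_n^{(k)}(2\omega r)\,dr=\frac{(n+k)!}{n!}\,\frac{(\zeta-\omega)^n}{(\zeta+\omega)^{n+k+1}}.$$

The leading term is therefore a non-zero multiple of $\prod_b(\zeta-\omega_{ab})^{n_{ab}}(\zeta+\omega_{ab})^{-\bar n_{ab}-1}$. All higher orders of the logarithmic derivative $w_a$ are derivatives of rational functions and have no residues. This proves (4.5) for these states.

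By Lemma 4.1, each order of (4.5) is a polynomial identity in $(n,\bar n)$. It holds at all lattice points of a full-dimensional cone, so it holds for all $(n,\bar n)$. ∎

## 5 Solution of the Planar Sector

### 5.1 Large $N,V$-Limit

Let $\mathcal I\subset(0,\infty)$ be a compact interval of positive length that contains all eigenvalues. We let $V\to\infty$ with $g=\lambda/V$ and

$$\frac1V\sum_a\delta_{E_a}\to\rho,\qquad\frac1V\sum_b\delta_{\tilde E_b}\to\tilde\rho$$

weakly. Any pair of finite positive measures on $\mathcal I$ arises in this way from distinct eigenvalues. As in [Hoc20], the limit is taken order by order in $\lambda$. Thus $\Psi$ now denotes the formal vacuum $\Psi_{00}$. The proofs of $\mathcal D\psi_a=\mathcal D\chi_b=0$ and of (4.3) apply to it unchanged.

Put $\mathcal U=\{(x,\zeta):\mathrm{Re}\,x>0,\ \zeta\notin-\sqrt{x+\mathcal I}\}$.

**Lemma 5.1.** *There is a series*

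$$f(x,\zeta)=\prod_b\frac1{\zeta+\sqrt{x+\tilde E_b}}\;\exp\sum_{k\ge1}g^k\ell_k(x,\zeta)$$

*with $f(E_a,\zeta)=f_a(\zeta)$ for all $a$. Each $\ell_k$ is holomorphic on $\mathcal U$ and vanishes at $\zeta=\infty$. The functions $V^{-k-1}\ell_k$ converge locally uniformly, and their limits depend only on $\rho,\tilde\rho$.*

*Proof.* The value $\Psi(Q)$ is proportional to the functional integral over paths on $t\ge0$ that start at $Q$. In (4.1), the starting value of row $a$ is integrated with a Gaussian weight, and the other rows start at zero. The free covariance of the entry $Q_{a'b}$ is therefore

$$\frac{e^{-\omega_{a'b}|t-t'|}-e^{-\omega_{a'b}(t+t')}}{2\omega_{a'b}}+\delta_{a'a}\,\frac{e^{-\omega_{ab}(t+t')}}{\zeta+\omega_{ab}}.$$

Call the second term a boundary edge. Dividing by $\Psi(0)$ removes the connected graphs without boundary edges. So the coefficient of $g^k$ in $\log f_a$ is the sum over connected ribbon graphs with $k$ vertices and at least one boundary edge.

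A row face that touches a boundary edge carries the eigenvalue $E_a$. Replace this eigenvalue by $x$ to define $\ell_k$. All other faces are summed freely.

The time integrals converge locally uniformly for $\mathrm{Re}\,x>0$. The variable $\zeta$ occurs only in the factors $(\zeta+\sqrt{x+\tilde E_b})^{-1}$. A graph has at most $k+2$ faces, so there are at most $k+1$ sums. After division by $V$, each sum converges to an integral against $\rho$ or $\tilde\rho$. ∎

**Definition 5.1.** Let $\sigma$ be the limit of $\sigma_V=\theta+g\log f$. Thus

$$\sigma(x,\zeta)=\theta(x,\zeta)-\lambda\int\tilde\rho(dy)\log\big(\zeta+\sqrt{x+y}\big)+\sum_{k\ge2}\lambda^k\sigma_k(x,\zeta),\tag{5.1}$$

where each $\sigma_k$ is holomorphic on $\mathcal U$ and vanishes at $\zeta=\infty$. Define $\tilde\sigma_V$ and $\tilde\sigma$ by exchanging rows and columns.

Let $-\lambda\phi(x)$ be the coefficient of $1/\zeta$ in $\sigma(x,\zeta)$ at infinity. At each order, $\phi_a$ is a polynomial in the eigenvalue measures with smooth kernels. So (4.3) gives

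$$\lim\frac{\mathcal E}{V^2}=\int\rho(dx)\,\phi(x),\qquad\lim G_{ab}=\frac{\partial}{\partial y}\,\frac{\delta\phi(x)}{\delta\tilde\rho(y)}\quad\text{for }E_a\to x,\ \tilde E_b\to y.\tag{5.2}$$

**Remark 5.1.** A connected planar 4-valent graph has exactly two checkerboard colourings of its faces. For $\tilde\rho=\rho$, the Hermitian model therefore has the same planar 2-point function as the complex model and half its planar energy. The series (5.2) have a positive radius of convergence, since both the number of planar graphs and their amplitudes grow at most exponentially.

### 5.2 The Closed Equation

Take $y\in\mathcal I$ and $x\notin\mathcal I$ with $\mathrm{Re}\,x>0$. Put $\omega=\sqrt{x+y}$ and

$$\Gamma(\zeta)=\tilde\sigma(y,-\zeta)-\sigma(x,\zeta)=-\tfrac13\zeta^3+\omega^2\zeta+O(\lambda).$$

All coefficients of $\Gamma$ are locally holomorphic at $\zeta=\omega$. So $\Gamma$ has a unique formal critical point $\zeta=\omega+O(\lambda)$. Denote the critical value by $\operatorname{crit}\Gamma$.

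For $k\ge2$, its coefficient of $\lambda^k$ has the form

$$\tilde\sigma_k(y,-\omega)-\sigma_k(x,\omega)+B_k(x,y).\tag{5.3}$$

Here $B_k$ is a polynomial in $1/\omega$ and in the $\zeta$-derivatives at $\omega$ of the lower coefficients $\Gamma_1,\dots,\Gamma_{k-1}$. With $\delta=\Gamma_1'/(2\omega)$, the first two are

$$B_2=\omega\,\delta^2,\qquad B_3=\Gamma_2'\,\delta+\tfrac12\Gamma_1''\,\delta^2-\tfrac13\delta^3.$$

Each ingredient is singular for $x\in\mathcal I$. The theorem says that these singularities cancel against one explicit term.

**Theorem 5.1.** *For every $y\in\mathcal I$, the series*

$$\Sigma(x,y)=\operatorname*{crit}_\zeta\big[\tilde\sigma(y,-\zeta)-\sigma(x,\zeta)\big]+\lambda\int\rho(dx')\,\log(x'-x)\tag{5.4}$$

*extends holomorphically in $x$ across $\mathcal I$. The same holds with rows and columns exchanged.*

*These two conditions determine $\sigma,\tilde\sigma$ uniquely among series of the form (5.1). The solution is given for $k\ge2$ by*

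$$\tilde\sigma_k(y,\zeta)=\oint\frac{dx}{2\pi i}\;\frac{B_k(x,y)}{2\omega\,(\zeta+\omega)}\tag{5.5}$$

*and by the exchanged formula for $\sigma_k$. The contour encircles $\mathcal I$ closely and counterclockwise.*

*Proof.* Adding one eigenvalue does not change the limiting measures. We may thus assume that $y=\tilde E_b$ for every $V$. In Steps 1 and 2, $V$ is fixed and all series are in $g$.

*Step 1: expand $\chi_b$ in the family $f(x,\cdot)$.* Put $\kappa(x)=\frac23(x+y)^{3/2}$. The function $\theta(x,\zeta)+\kappa(x)$ of $x$ has a non-degenerate critical point at $x=\zeta^2-y$, with critical value $\theta(y,-\zeta)$. For series $A(x,\zeta)$ and $h(x)$, define $T_Ah$ by the formal saddle-point expansion

$$\int dx\;e^{(\theta(x,\zeta)+\kappa(x))/g}\,A(x,\zeta)\,h(x)=\sqrt{-2\pi g}\;e^{\theta(y,-\zeta)/g}\,(T_Ah)(\zeta).$$

This expansion commutes with differentiation in $\zeta$.

Suppose $A$ is holomorphic for $\mathrm{Re}\,x>0$ and $\mathrm{Re}\,\zeta>0$. Under the identification $\zeta=\omega$, the map $T_A$ is a series of differential operators in $x$ with coefficients holomorphic on $\mathrm{Re}\,x>0$. Its leading term is multiplication by $\sqrt{2\omega}\,A_0(x,\omega)$, where $A_0$ is the leading term of $A$.

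The leading term $f_0$ of $f$ has no zeros. So there is a unique series $h$ with

$$T_fh=\tilde f_b(-\zeta).\tag{5.6}$$

The coefficients of $\tilde f_b(-\zeta)$ are rational, with poles only at $\zeta=\omega_{ab}$. Hence the coefficients of $h$ are meromorphic, with poles only at $x=E_a$. Since $\tilde f_b(-\zeta)=\prod_a(\omega_{ab}-\zeta)^{-1}+O(g)$, the leading term of $Ph$ is holomorphic and has no zeros.

*Step 2: $Ph$ is holomorphic to all orders.* Put $A=e^{-\theta/g}\,\mathcal D\,(e^{\theta/g}f)$. Because $\mathcal D\psi_a=0$, this series vanishes at every $x=E_a$. So $A=P(x)\hat A$ with $\hat A$ holomorphic, and

$$\hat A_0=\tilde P(\zeta^2-x)\,f_0(x,\zeta).$$

Apply $\mathcal D$ to the expansion (5.6) and use $\mathcal D\chi_b=0$. This gives $T_{\hat A}(Ph)=0$.

Since $y$ is a simple root of $\tilde P$, the amplitude $\hat A_0$ has a simple zero at the saddle point. The term of order $g^0$ in $T_{\hat A}$ therefore vanishes. The term of order $g^1$ is a first-order operator $D_1$, whose leading coefficient is a nowhere vanishing multiple of $\tilde P'(y)f_0$.

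Write $Ph=\sum g^kp_k$. Then $D_1p_k$ is a combination of derivatives of $p_0,\dots,p_{k-1}$ with holomorphic coefficients. A meromorphic solution of a non-singular linear equation with holomorphic right-hand side is holomorphic. By induction, every $p_k$ is holomorphic on $\mathrm{Re}\,x>0$. So is every coefficient of

$$\Sigma_V=\kappa+g\log(Ph).$$

*Step 3: the limit.* Work locally away from $\mathcal I$, and put $\kappa_V=\kappa+g\log h$. The logarithm of (5.6) reads

$$\tilde\sigma_V(y,-\zeta)=\operatorname*{crit}_x\big[\sigma_V(x,\zeta)+\kappa_V(x)\big]+g\,\mathcal L.\tag{5.7}$$

Here $\mathcal L$ is the sum of the loop corrections to the saddle-point expansion. It is a power series in $g$, whose coefficients are built from the Hessian and the higher derivatives of $\sigma_V+\kappa_V$ at its critical point.

Substitute $g=\lambda/V$ and compare powers of $\lambda$. Then (5.7) expresses the coefficient of $\lambda^k$ in $\kappa_V$ through those of $\sigma_V,\tilde\sigma_V$ and a polynomial in derivatives of lower coefficients. This polynomial depends polynomially on $1/V$, and $g\mathcal L$ contributes only terms with a factor $1/V$.

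By Lemma 5.1 and induction, the coefficients of $\kappa_V$ converge locally uniformly. The limit $\kappa_\infty$ satisfies

$$\tilde\sigma(y,-\zeta)=\operatorname*{crit}_x\big[\sigma(x,\zeta)+\kappa_\infty(x)\big].$$

Let $x_*(\zeta)=\zeta^2-y+O(\lambda)$ be the critical point. Differentiating in $\zeta$ shows that $\zeta$ is a critical point of $\Gamma$ for $x=x_*(\zeta)$. The critical value is $\kappa_\infty(x_*)$. The map $x_*$ is formally invertible, so $\kappa_\infty=\operatorname{crit}\Gamma$.

We have $\Sigma_V=\kappa_V+g\log P$, and $g\log P$ is exactly of first order in $\lambda$. For $k\ge2$, the coefficient of $\lambda^k$ in $\Sigma_V$ is thus holomorphic on $\mathrm{Re}\,x>0$ and converges off $\mathcal I$ to that of $\Sigma$. By the maximum principle, the limit is holomorphic across $\mathcal I$.

The two lowest orders are explicit and regular:

$$\Sigma=\tfrac23\omega^3+\lambda\int\rho(dx')\log\big(\omega+\sqrt{x'+y}\big)+\lambda\int\tilde\rho(dy')\log\big(\omega+\sqrt{x+y'}\big)+O(\lambda^2).$$

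The exchanged statement follows by symmetry.

*Step 4: solution and uniqueness.* Let any pair of series of the form (5.1) satisfy both conditions. In (5.3), the term $\sigma_k(x,\omega)$ is regular on $\mathcal I$. Hence $\tilde\sigma_k(y,-\omega)+B_k(x,y)$ is regular there as well.

The function $z\mapsto\tilde\sigma_k(y,-z)$ is holomorphic outside $\sqrt{y+\mathcal I}$ and vanishes at infinity. Cauchy's formula gives

$$\tilde\sigma_k(y,\zeta)=-\oint\frac{d\omega}{2\pi i}\,\frac{\tilde\sigma_k(y,-\omega)}{\zeta+\omega}=\oint\frac{d\omega}{2\pi i}\,\frac{B_k}{\zeta+\omega}.$$

This is (5.5). It determines $\tilde\sigma_k$ for $y\in\mathcal I$, and then on $\mathcal U$ by analytic continuation. The exchanged condition determines $\sigma_k$. Since $B_k$ involves only lower orders, induction completes the proof. ∎

**Example 5.1.** Take $\rho=\tilde\rho=\delta_{1/2}$, so that $\sigma=\tilde\sigma$. With $p=\sqrt{x+1/2}$, formula (5.5) gives

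$$\sigma_2(x,\zeta)=-\frac1{4p\,(\zeta+p)^2}-\Big(\frac1{4p^2}+\frac1{2p(p+1)}\Big)\frac1{\zeta+p}.$$

These three terms are the three planar one-vertex graphs of Lemma 5.1.

For the next order put $y=\frac12$, so that $\omega=p$, and let $\epsilon=1-\omega$. Then

$$\delta=\frac1{2\epsilon}+\frac34+\epsilon+\frac54\epsilon^2+\dots,\qquad\Gamma_1''=\frac1{\epsilon^2}-\frac14-\frac\epsilon2+\dots,\qquad\Gamma_2'=-\frac1{2\epsilon^3}-\frac1{2\epsilon^2}-\frac3{16}+\dots$$

The coefficient of $1/\epsilon$ in $B_3$ is $-\frac{39}{32}+\frac{39}{32}-\frac{17}{32}$. Therefore

$$\lim\frac{\mathcal E}{V^2}=1+\frac\lambda2-\frac{17}{32}\lambda^2+O(\lambda^3).$$

The free-fermion energy of [BIPZ78] is $\frac12+\frac12\gamma-\frac{17}{16}\gamma^2+\dots$ for the quartic coupling $\gamma=\lambda/2$. Our result is twice this value, as Remark 5.1 requires.

### 5.3 Summary

For any pair of compactly supported spectral measures, the planar vacuum is computed as follows.

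1. Start from the two explicit terms of (5.1).
2. Form $B_k$ from the lower orders, and obtain $\sigma_k,\tilde\sigma_k$ from (5.5).
3. Read off $\phi$ from the coefficient of $1/\zeta$.
4. Obtain the energy and the equal-time 2-point function from (5.2).

No Feynman graphs or time integrals appear in this procedure.

## 6 Conclusion and Outlook

Quartic matrix field theory remains solvable when it is given a time direction and a self-adjoint Hamiltonian. The conserved charges replace the Ward–Takahashi identity. They reduce a Schrödinger equation in $2NM$ variables to one ordinary differential equation, and the sum over planar graphs to the closed condition (5.4).

The following questions are not settled here.

- **The cut-off.** All spectral measures have compact support. We have not removed the cut-off on the Moyal plane, so we do not claim a continuum field theory in $2+1$ dimensions.
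- **Excited states.** The non-perturbative quantisation condition is proved for the vacuum and for joint eigenfunctions that do not vanish at the origin. The other levels are determined only as formal series. We have not shown that every solution of the condition in Remark 4.1 comes from an eigenfunction.
- **Strong coupling.** Uniqueness in Theorem 4.1 is proved for small $g$, and larger couplings are reached by analytic continuation. The planar equation is proved as an identity of power series.
- **The Hermitian field at finite $N$.** We prove integrability, but no analogue of Theorem 4.1.

We expect $\Sigma$ also to encode the planar one-particle energy, as its derivative under a common shift of $x$ and all $E_a$. This agrees with perturbation theory through first order in $\lambda$, but we have no proof.
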